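# Ferromagnetism from quenched tunneling in moiré systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Aubry–André–Hubbard model with frustrating second-neighbor hopping can be fully polarized at interactions exponentially smaller than its band gap. The lowest moiré band is half filled and the moiré length $\ell$ is large. The result includes all remote bands and all spin sectors, holds in every dimension, and is uniform in the volume. We bound the critical interaction $U_c$ from both sides and show that it collapses along a ladder of resonances, whose number grows at least linearly in $\ell$. At each resonance two tunneling paths between neighboring wells cancel, while direct exchange survives. Without second-neighbor hopping, we prove that $U_c=\infty$ in dimensions $d\ge2$.

---

There are few models in which an on-site repulsion is known to align electron spins. It cannot do so in an open chain with nearest-neighbor hopping [1], and it does so in suitable flat bands [2]. For nearly flat bands, Tasaki proved local stability under general small perturbations, and global stability for specially constructed hoppings [3]. That construction was recently extended to bands with tunable quantum geometry [4]. Rigorous criteria also exist when direct exchange is added to the Hamiltonian [5]. In moiré and other narrow bands, the competition between direct exchange and superexchange [6] has been studied through effective models and numerics [7].

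The closest work is that of Gonçalves and Gopalakrishnan [8]. They projected the Aubry–André–Hubbard model onto its lowest band, derived exchange couplings perturbatively in the one-magnon sector, and estimated $U_c$ after excluding nearly degenerate pairs of orbitals. Numerically, they found resonances where $U_c$ falls far below the gap. Small-system diagonalization supported global stability and the neglect of remote bands. They also suggested that $U_c$ may be infinite for bipartite hopping.

Here we treat the unprojected model rigorously in the limit of a long moiré period. We first locate the transition of the true ground state, with no pair of orbitals excluded. We then prove that resonances exist, find the threshold at which they appear, and bound their number and depth. Finally, we prove the suggested absence of full polarization in the bipartite case. The proofs are in the Supplementary Information (SI).

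**Models and Methods.** We consider

$$
H=\sum_{\mathbf r,\sigma}\sum_{j=1}^d\big(-c^\dagger_{\mathbf r\sigma}c_{\mathbf r+\mathbf e_j,\sigma}+s\,c^\dagger_{\mathbf r\sigma}c_{\mathbf r+2\mathbf e_j,\sigma}+\text{h.c.}\big)+V\sum_{\mathbf r,j}\cos(2\pi\tau r_j+\phi_j)\,n_{\mathbf r}+U\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow},\tag{1}
$$

with $V>0$, $0\le s<1/4$ and $\tau=1-1/\ell$. In the notation of Ref. [8], $t_2=-s$ in one dimension, and $t_2=0$, $t_3=-s$ in two. The lattice is a torus of side $L=M\ell$, where $L$ and $M\ge4$ are integers. There are $N_B=M^d$ electrons, one per well.

Set $\hbar=2\pi/\ell$ and $b=1-4s$. Up to a constant, the one-particle Hamiltonian $h$ is a sum over coordinates of

$$
h_\theta=\varepsilon(p)+v(\hbar(n-\theta)),\qquad \varepsilon(k)=b(2-2\cos k)+s(2-2\cos k)^2,\qquad v(x)=V(1-\cos x).\tag{2}
$$

Its lowest band has exponentially small width. The gap above it is $\Delta_G=(1+o(1))\hbar\sqrt{2bV}$.

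In the SI we construct real orthonormal Wannier functions $w_\alpha$ for this band, one per well, with annihilation operators $\gamma_{\alpha\sigma}$. Let $\rho_{\alpha\beta}(\mathbf r)=w_\alpha(\mathbf r)w_\beta(\mathbf r)$. For neighboring wells of the infinite lattice, define the averages over the phases $\phi_j$

$$
T=\overline{\langle w_\alpha,hw_\beta\rangle},\qquad I=\overline{\|\rho_{\alpha\alpha}\|^2},\qquad K=\overline{\|\rho_{\alpha\beta}\|^2},\qquad X=\overline{\rho_{\alpha\alpha}\cdot\rho_{\alpha\beta}}.\tag{3}
$$

The threshold for resonances will be

$$
s_V=\tfrac14\big(1+V-\sqrt{V^2+2V}\big),
$$

which solves $8Vs=b^2$. Throughout, we fix $d$, $V$ and a compact interval $\mathcal J$ of values of $s$. It lies in $(0,s_V)$, or lies in $(s_V,1/4)$, or equals $\{0\}$. All estimates hold for sufficiently large $\ell$, uniformly in $s\in\mathcal J$, in $M$ and in the phases.

*Ferromagnetic ground state.*—The state $|{\Uparrow}\rangle=\prod_\alpha\gamma^\dagger_{\alpha\uparrow}|0\rangle$ is an eigenstate whose energy $E_\Uparrow$ does not depend on $U$. Let $U_c$ be the infimum of those $U\ge0$ for which its spin multiplet is the entire ground space of $H$. Since the interaction is nonnegative, this property then holds for every $U>U_c$.

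*Charge excitations.*—Excitations into remote bands can be controlled by one inequality. Let $N_Q$ count the electrons outside the lowest band. Split $c_{\mathbf r\sigma}=c^P_{\mathbf r\sigma}+c^Q_{\mathbf r\sigma}$ into its band and remote parts, and put $D_{\mathbf r}=c_{\mathbf r\downarrow}c_{\mathbf r\uparrow}$ and $\bar D_{\mathbf r}=c^P_{\mathbf r\downarrow}c^P_{\mathbf r\uparrow}$. Then

$$
D_{\mathbf r}-\bar D_{\mathbf r}=c^P_{\mathbf r\downarrow}c^Q_{\mathbf r\uparrow}-c_{\mathbf r\uparrow}c^Q_{\mathbf r\downarrow},
\qquad\text{so}\qquad
\sum_{\mathbf r}\|(D_{\mathbf r}-\bar D_{\mathbf r})\Psi\|^2\le2\langle\Psi,N_Q\Psi\rangle .
$$

The triangle and Cauchy–Schwarz inequalities give, for any $\Delta>0$,

$$
U\sum_{\mathbf r}D_{\mathbf r}^\dagger D_{\mathbf r}+\Delta N_Q\ \ge\ \tilde U\sum_{\mathbf r}\bar D_{\mathbf r}^\dagger\bar D_{\mathbf r},\qquad \frac1{\tilde U}=\frac1U+\frac2\Delta.\tag{4}
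$$

At worst, the remote bands reduce $U$ to $\tilde U$.

*Magnons.*—Second-order perturbation theory on one bond gives the familiar sum of superexchange and direct exchange [5,6],

$$
J(U)=\frac{4(T+UX)^2}{UI}-2UK.\tag{5}
$$

We show that $\mathcal D^2\equiv1-2X^2/(IK)$ is positive. Then $J<0$ exactly when $U$ exceeds

$$
U_*=\frac{\sqrt2\,|T|}{\sqrt{IK}-\sqrt2\,X\operatorname{sgn}T}.\tag{6}
$$

This number controls the full many-body problem.

**Theorem 1.** *There is $c>0$ such that $U_c\ge U_*-e^{-c\ell}$. If $U_*\le\Delta_G/4$, then also*

$$
U_c\le\frac{U_*}{1-2U_*/\Delta_G}+e^{-c\ell}.\tag{7}
$$

The bounds agree to leading order whenever $e^{-c\ell}\ll U_*\ll\Delta_G$. The lower bound comes from a trial state with one flipped spin. The upper bound comes from the operator inequality

$$
H-E_\Uparrow\ \ge\ \frac\mu2\sum_\alpha(n_\alpha-1)^2+(1-o(1))\,|J(\tilde U)|\sum_{\langle\alpha\beta\rangle}\Big(\frac{n_\alpha n_\beta}4-\mathbf S_\alpha\cdot\mathbf S_\beta\Big).\tag{8}
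$$

It holds on all $N_B$-electron states when $U$ is at least the right side of (7). Here $\mu>0$ is exponentially small, and $\tilde U$ is evaluated at $\Delta=\Delta_G-2\mu$.

*Mechanism for ferromagnetism.*—Under the barrier, a wavefunction varies locally as $e^{ikn}$, where $\varepsilon(k)+v(x)=0$. That is,

$$
4s\cos k=1\pm\sqrt{b^2-4sv(x)}.
$$

Let $\kappa(x)$ be the least value of $|\mathrm{Im}\,k|$ among the roots. Where $4sv\le b^2$ the roots are imaginary, and we set $q(x)=0$. Where $4sv>b^2$ the two decaying roots are $k=\pm q+i\kappa$, with

$$
\cos q=\frac{\sqrt{v+4}-\sqrt v}{4\sqrt s},\qquad \cosh\kappa=\frac{\sqrt{v+4}+\sqrt v}{4\sqrt s}.\tag{9}
$$

This oscillatory region exists exactly when $s>s_V$. Write $\bar q$ and $\bar\kappa$ for the averages over a period, and put $\eta=e^{-\ell\bar\kappa}$. By (9), $\bar q$ increases strictly with $s$ for $s>s_V$.

**Theorem 2.** *(a) Let $\mathcal J=[s_-,s_+]\subset(s_V,1/4)$. Then*

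$$
T=\eta\,e^{o(\ell)}\,[\cos\Theta(s)+o(1)],\qquad \Theta(s)=\ell\bar q(s)+o(\ell),\tag{10}
$$

*with $\Theta$ continuous. There are points $s_1<\dots<s_N$ in $\mathcal J$, independent of $d$, $M$ and the phases, such that*

$$
N\ge\frac\ell\pi\,[\bar q(s_+)-\bar q(s_-)]-o(\ell),\qquad U_c(s_j)\le e^{-c\ell}.\tag{11}
$$

*Between any two consecutive $s_j$ there is a point where $U_c\ge e^{-o(\ell)}$.*

*(b) If $\mathcal J$ lies below $s_V$, then $U_c\ge e^{-o(\ell)}$ throughout $\mathcal J$.*

Fix $U=e^{-c'\ell}$ with $0<c'<c$. As $s$ increases above $s_V$, the ground state enters and leaves the fully polarized phase a number of times at least proportional to $\ell$. The gap remains of order $1/\ell$ throughout.

The zeros of $T$ arise from interference between the two complex roots. Garg found this mechanism for spin tunneling in magnetic molecules [9], and vanishing tunneling has been proved for certain magnetic double wells [10]. Two further facts turn it into a ferromagnet:

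- The direct exchange is a sum of squares, and it remains of size $U\eta^2e^{o(\ell)}$ when $T$ vanishes.
- The bonds of the quasiperiodic lattice are inequivalent, but their hoppings differ by exponentially less than $\eta$. One value of $s$ therefore quenches all of them.

This also interprets the resonances of Ref. [8]. For two wells with energy mismatch $\Delta_{\alpha\beta}\gg|T|$, first-order mixing turns the squared "wavefunction detuning" of that work into $K\mathcal D^2/(K+2IT^2/\Delta_{\alpha\beta}^2)$, which peaks at $T=0$. This comparison is not used in the proofs.

For bipartite hopping the obstruction extends to all $U$.

**Theorem 3.** *Let $s=0$ and $d\ge2$. There is a state with one flipped spin, no doubly occupied site, and energy below $E_\Uparrow$. Hence no ground state is fully polarized for any $0\le U\le\infty$.*

*Discussion.*—At large $\ell$, the band-projected one-magnon criterion becomes asymptotically exact on the flanks of the resonances. The proofs use only the localization of Wannier functions. They therefore apply for every $V>0$, whether or not the eigenstates are Anderson localized.

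The quantities (3) are defined and continuous for real $\ell$. At a zero of $T$ for an irrational $\ell$, all sufficiently close commensurate approximants thus have $U_c\le2e^{-c\ell}$.

The results are asymptotic, and we have not estimated how large $\ell$ must be. They do not cover the numerical examples of Ref. [8], whose main resonances have $\ell\simeq6.6$ and either $s>1/4$ or diagonal hopping. We also do not identify the ground state below $U_c$, or the exact depth of a resonance.

---

# Supplementary Information

We write $A\lesssim B$ for $|A|\le e^{o(\ell)}B$. We write $A\lll B$ if $|A|\le e^{-c\ell}B$ for some $c>0$. Positive constants $c,C$ may change between lines.

## I. Wannier functions

The methods of this section follow the semiclassical literature [11]. We give the arguments because we need second-neighbor hopping and complex phases. Until Sec. I.4 we work on the infinite chain, with $x=\hbar(n-\mathrm{Re}\,\theta)$.

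### 1. Isolation of the band

Let $\theta$ be real and put $e_0=\hbar\sqrt{bV/2}$. Let $G$ be the matrix whose columns are the normalized Gaussians

$$
g_\alpha\propto\exp\big[-\sqrt{V/2b}\,(x-2\pi\alpha)^2/2\hbar\big].
$$

Then $G^{\mathsf T}G=1+o(1)$, and Taylor expansion gives $\|(h_\theta-e_0)G\|=o(\hbar)$. Moreover,

$$
h_\theta\ge e_0(3-2GG^{\mathsf T})-o(\hbar).\tag{S1}
$$

To prove (S1), use a smooth quadratic partition of unity subordinate to the intervals $|x-2\pi\alpha|<3\pi/2$. The localization error is $O(\hbar^2)$. In one well, take unit vectors of energy $O(\hbar)$ and interpolate them linearly in $y=x/\sqrt\hbar$. After normalization, the interpolants are bounded in $H^1$ and have bounded second moment, so a subsequence converges in $L^2$. Lower semicontinuity reduces (S1) to the same inequality for $-b\partial_y^2+Vy^2/2$.

The spectrum therefore consists of a band at $e_0+o(\hbar)$ and a remainder above $3e_0-o(\hbar)$. The band projector is $P=GG^{\mathsf T}+o(1)$. The first excited oscillator state, used as a trial function, shows that the gap is $2e_0+o(\hbar)$.

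### 2. Decay at complex phase

Let $\mathrm{Im}\,\theta=-\delta/\hbar$, so that the potential is $v(x+i\delta)$. Define $\kappa$ at complex arguments as before, and put

$$
\Lambda_\delta(x,x')=\Big|\int_x^{x'}\kappa(y+i\delta)\,dy\Big|,\qquad \Lambda_\delta=\Lambda_\delta(0,2\pi).
$$

Thus $\eta=e^{-\Lambda_0/\hbar}$.

Fix a small $a>0$ and let $|\delta|\le a^{3/2}$. Call a kernel *good* if, for $\ell\ge\ell_0(a)$, its modulus is at most

$$
\exp\{-[(1-Ca^2)\Lambda_\delta(x,x')-Ca^2]/\hbar\},\tag{S2}
$$

with $C$ independent of $a$. Its indices may be sites or wells, with well $\alpha$ placed at $2\pi\alpha$. Products of good kernels are good by the triangle inequality, after increasing $C$ to perform the sum.

**Lemma 1.** *For $|z-e_0|=e_0$, the resolvent $R=(h_\theta-z)^{-1}$ exists and is good.*

*Proof. Step 1: a norm bound.* Let $k_1=C_1a^{3/2}$, with $C_1$ a large fixed constant. Choose a smooth periodic $f(k)$ with $|f'|\le1$ and $|f|\le6k_1$, such that $f'=1$ for $|k|\le5k_1$. Conjugation by $e^{\delta f(p)/\hbar}$ turns $h_\theta$ into $h_{\mathrm{Re}\,\theta}+B$, where

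$$
B=-\tfrac V2\big[e^{ix}(e^{m}-1)+(e^{-m}-1)e^{-ix}\big],\qquad m=\delta\Big[\frac{f(p+\hbar)-f(p)}\hbar-1\Big].
$$

The operator $B$ acts only within $|k|\ge4k_1$. Its Hermitian part involves only $\cosh m-1$, so it has norm at most $3Va^3$.

Choose smooth momentum cutoffs $\chi_1$ and $\chi_2$. The first equals 1 for $|k|\le3k_1$ and 0 for $|k|\ge4k_1$. The second equals 0 for $|k|\le k_1$ and 1 for $|k|\ge2k_1$.

Put $F=(h_{\mathrm{Re}\,\theta}+B-z)u$. On the support of $\chi_2$, the Hermitian part of this operator exceeds $a^3$, because $\varepsilon(k)\ge ck^2$. On the support of $\chi_1$, $B$ vanishes and Sec. I.1 applies. The commutators with the cutoffs are $O_a(\hbar)$, and the one with $\chi_1$ is supported where $\chi_2=1$. Hence

$$
\|\chi_2u\|\le C_a(\|F\|+\hbar\|u\|),\qquad c\hbar\|\chi_1u\|\le\|F\|+C_a\hbar\|\chi_2u\|.
$$

These give $\|u\|\le C_a\|F\|/\hbar$. The adjoint obeys the same estimate, so the operator is invertible. Undoing the conjugation yields $\|R\|\le e^{Ca^3/\hbar}$.

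*Step 2: spatial weights.* Let $\langle x\rangle$ be the distance to $2\pi\mathbb Z$. We have $\kappa(x+i\delta)\le C(\langle x\rangle+|\delta|)$ everywhere, and $\kappa(x+i\delta)\ge c\langle x\rangle$ for $\langle x\rangle\ge a$.

Let $\varphi$ be bounded, with $|\varphi''|\le C_a$. Require $\varphi'=0$ on $Z=\{\langle x\rangle\le4a\}$ and $|\varphi'|\le\kappa-a^2$ elsewhere. Let $\psi\ge0$ be smooth and periodic, equal to $c_1a^2$ for $\langle x\rangle\le2a$ and to zero for $\langle x\rangle\ge3a$, with $|\psi'|\le\kappa/2$. Put $\tilde\varphi=\varphi-\psi$.

On $Z'=\{\langle x\rangle\ge a\}$, the symbol $\varepsilon(k+i\tilde\varphi')+v(x+i\delta)$ is bounded away from zero for real $k$. Consequently $e^{\tilde\varphi/\hbar}(h_\theta-z)e^{-\tilde\varphi/\hbar}$ is bounded below on vectors supported in $Z'$. To see this, localize to intervals of $\hbar^{-1/2}$ sites, freeze the coefficients, and use Plancherel's theorem. Both errors are $o(1)$.

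Now let $u=RF$. Apply this bound to $1_{Z'}u$, and apply Step 1 to $u$ restricted to each component of $Z$. The commutators with the indicators lie within two sites of their boundaries, so

$$
\|e^{\tilde\varphi/\hbar}1_{Z'}u\|\le C_a\big(\|e^{\varphi/\hbar}F\|+e^{-c_1a^2/\hbar}\|e^{\varphi/\hbar}1_Zu\|\big),
$$

$$
\|e^{\varphi/\hbar}1_Zu\|\le Ce^{Ca^3/\hbar}\big(\|e^{\varphi/\hbar}F\|+\|e^{\tilde\varphi/\hbar}1_{Z'}u\|\big).
$$

For small $a$ these combine to give $\|e^{\varphi/\hbar}u\|\le e^{a^2/\hbar}\|e^{\varphi/\hbar}F\|$.

Given $x$ and $x'$, we can choose $\varphi$ with

$$
\varphi(x)-\varphi(x')\ge\Lambda_\delta(x,x')-Ca^2(1+|x-x'|).
$$

Since $|x-x'|\le C(1+\Lambda_\delta(x,x'))$, this proves (S2). ∎

### 3. Independence of the phase

By contour integration, $P$ is analytic in $\theta$ and good. Let $\hat G$ have columns

$$
\hbar^{1/4}\exp[-C_2(x+i\delta-2\pi\alpha)^2/\hbar].
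$$

For a large fixed $C_2$ this matrix is good, because $\Lambda_\delta(0,x)\le C(x^2+\delta^2)$. Define $w_\alpha$ as the columns of

$$
P\hat G\,O^{-1/2},\qquad O=\hat G^{\mathsf T}P\hat G.
$$

For real $\theta$, both $G^{\mathsf T}\hat G$ and $O$ equal positive constants up to $o(1)$. The $w_\alpha$ are therefore a real orthonormal basis of the band. They satisfy

$$
w_\alpha^\theta=w_0^{\theta+\alpha\ell},\qquad w_0^{\theta+1}(n+1)=w_0^\theta(n)=w_0^{-\theta}(-n).\tag{S3}
$$

We use the following elementary fact twice. If a 1-periodic analytic function is bounded by $A$ on $|\mathrm{Im}\,\theta|=\delta/\hbar$, its $m$th Fourier coefficient is at most $Ae^{-2\pi|m|\delta/\hbar}$.

First apply it to $O_{00}$, with $A=e^{Ca^2/\hbar}$ and $\delta=a^{3/2}$. On the half strip $|\delta|\le a^{3/2}/2$, the diagonal of $O$ then differs from its mean $\bar O>0$ by an exponentially small amount. For large $C'$, it follows that $O/\bar O-1$ tends to zero in the submultiplicative norm

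$$
\|N\|_*=\sup_\alpha\sum_\beta|N_{\alpha\beta}|\,e^{(1-C'a^2)\Lambda_\delta|\alpha-\beta|/\hbar}.
$$

The binomial series shows that $O^{-1/2}$, and hence $w_\alpha(n)$, is analytic and good on the half strip.

For real $\theta$ we may take $a$ arbitrarily small, which gives

$$
|w_\alpha(n)|\lesssim\exp[-(1-o(1))\Lambda_0(x,2\pi\alpha)/\hbar].\tag{S4}
$$

Strong continuity of the resolvent and these uniform bounds make the averages (3) continuous in $s$ and $\ell$.

**Lemma 2.** *Write $T_{\alpha\beta}=\sum_n w_\alpha\,h_\theta w_\beta$. For real $\theta$, the following functions differ from their averages by $\lll\eta^j$:*

- *$T_{00}$ and $\sum w_0^4$, with $j=0$;*
- *$T_{01}$, $\sum w_0^3w_1$ and $\sum w_0w_1^3$, with $j=1$;*
- *$\sum w_0^2w_1^2$, with $j=2$.*

*Proof.* Each function is analytic and 1-periodic. At $|\delta|=a^{3/2}/2$ it is bounded by $e^{(Ca^2-j\Lambda_\delta)/\hbar}$.

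Near the real axis, the roots $k(x)$ are analytic except for square-root branch points $x_*$, where $4sv=b^2$. For $|x-x_*|\ge|\delta|$,

$$
\mathrm{Im}\,k(x+i\delta)=\mathrm{Im}\,k(x)+\delta\,\mathrm{Re}\,k'(x)+O(\delta^2|x-x_*|^{-3/2}).
$$

For $|x-x_*|<|\delta|$ the change is $O(|\delta|^{1/2})$. If there are no branch points, the remainder is $O(\delta^2)$.

Every root has $|\mathrm{Re}\,k'|=|q'|$. By (9), $q$ has total variation $2q(\pi)$ over a period, and $q(\pi)<\pi/2$. Integrating,

$$
\Lambda_\delta\ge\Lambda_0-2q(\pi)|\delta|-C|\delta|^{3/2}.
$$

Since $a^2=O(|\delta|^{4/3})$, the $m$th Fourier coefficient is at most

$$
\eta^j\exp\big\{-\big[(2\pi|m|-2jq(\pi))|\delta|-C|\delta|^{4/3}\big]/\hbar\big\}.
$$

For $j\le2$ we have $2jq(\pi)<2\pi$. Fix $a$ small and sum over $m\ne0$. ∎

By reflection, $\sum w_0^3w_1$ and $\sum w_0w_1^3$ have the same average.

### 4. Tori and higher dimensions

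The ring of length $L$ is the zero-momentum Bloch fiber of the $L$-periodic chain. Its band therefore has the orthonormal basis $\sum_jw_{\alpha+jM}$. For $M\ge4$, periodization changes the quantities in Lemma 2 by $\lesssim\eta^3$.

In $d$ dimensions we take tensor products. This leaves $T$ unchanged and multiplies each of $I,K,X$ by $I_{\rm 1D}^{d-1}$. By (S3) and Lemma 2, every well and every bond has the parameters (3), up to errors $\lll\eta^j$. With $|\alpha-\beta|$ the graph distance between wells,

$$
|T_{\alpha\beta}|,\ \|\rho_{\alpha\beta}\|\lesssim\eta^{(1-o(1))|\alpha-\beta|}.\tag{S5}
$$

## II. Tunneling amplitude and direct exchange

We return to the infinite chain and choose $\theta=-(1+\ell)/2$. Writing $w=w_0$, we have $w_1(n)=w(-1-n)$. The barrier top $x=\pi$ lies between sites $-1$ and $0$. By Lemma 2 it suffices to work at this phase.

### 1. The tail of a Wannier function

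The function $w$ satisfies

$$
(h_\theta-T_{00})w=\sum_{\beta\ne0}T_{\beta0}w_\beta.
$$

The right side is $\lesssim\eta$, and $T_{00}=O(\hbar)$. For $s>0$, put $Y_n=(w(n-2),\dots,w(n+1))$. As long as $|Y_n|\ge\eta^{3/4}$,

$$
Y_{n+1}=[\mathcal T(x)+o(1)]\,Y_n,
$$

where $\mathcal T(x)$ is the companion matrix with eigenvalues $e^{ik}$, $\varepsilon(k)+v(x)=0$. For $s=0$ we use the two-component version.

We need a standard cone estimate. Suppose that, on a compact range of $(x,s)$, the eigenvalues split into a lower and an upper group with separated moduli. The lower group may be empty. Let $\Pi_-$ and $\Pi_+$ be the spectral projectors, and let $\nu$ be the least modulus in the upper group. For small $\zeta>0$, large fixed $m$ and then large $\ell$,

$$
|\Pi_+Y_n|\ge\zeta|Y_n|\ \Longrightarrow\ |\Pi_-Y_{n+m}|\le\zeta|Y_{n+m}|\ \text{ and }\ |Y_{n+m}|\ge(\nu e^{-\zeta})^m|Y_n|.\tag{S6}
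$$

For a constant matrix this follows from Schur triangularization, which bounds powers on each spectral subspace up to a factor $Cm^3$. Freezing the matrix for $m$ steps costs $o(1)$. The conclusion reproduces the hypothesis, so (S6) can be iterated.

*Initial data.* Since $\langle w,h_\theta w\rangle=O(\hbar)$, we have $|w(n+1)-w(n)|\le C\hbar^{1/2}$. Together with (S4), the energy bound also puts half the weight of $w$ on $O(\hbar^{-1/2})$ sites. Hence $\max|w|\ge c\hbar^{1/4}$, and in particular $I\gtrsim1$. The maximum occurs at $x=o(1)$. There $Y$ is asymptotically parallel to $(1,1,1,1)$, the eigenvector of $\mathcal T(0)$ with eigenvalue 1.

*Lower bound.* Before the branch point, apply (S6) with the fastest-decaying root alone in the lower group. From just before the branch point onward, use the empty lower group, since past that point both decaying roots have rate $\kappa$. For $s=0$, use the empty group throughout. With (S4), this gives

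$$
|Y_n|=e^{-\Lambda_0(0,x)/\hbar+o(\ell)}\qquad(x_0\le x\le\pi),\tag{S7}
$$

where $x_0>0$ is small and fixed. The condition $|Y_n|\ge\eta^{3/4}$ is maintained along the induction.

*Direction.* On $[x_0,\pi]$, $Y_n$ lies within an angle $o(1)$ of the decaying subspace. Otherwise apply (S6) with the growing roots as the upper group. This would give $|Y|\gtrsim\eta^{1/2}$ at $x=3\pi/2$, contradicting (S4).

The lower-bound argument also excluded the fast component before the branch point. So at $x_0$ the vector $Y$ is asymptotically parallel to the slowly decaying eigenvector. If $s<s_V$, the same holds at $x=\pi$.

### 2. Matrix elements at the barrier top

Let $\chi=1_{n\le-1}$ and $(y_1,\dots,y_4)=(w(-2),\dots,w(1))$. Expand $h_\theta w_0$ and $h_\theta w_1$ in Wannier functions. Using $T_{00}=T_{11}$ and (S4), we find that $\langle w_1,[h_\theta,\chi]w_0\rangle$ equals $T_{01}$ up to $\lesssim\eta^2$. Evaluating the commutator gives a Herring-type formula [9],

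$$
T_{01}-\mathcal W\lesssim\eta^2,\qquad \mathcal W=y_3^2-y_2^2+2s(y_1y_2-y_3y_4).\tag{S8}
$$

Let $k=q+i\kappa$ be the decaying root at $x=\pi$. By Sec. II.1,

$$
y_j=\mathrm{Re}\big(Ae^{ik(j-5/2)}\big)+o(|A|),\qquad |A|^2=\eta\,e^{o(\ell)}.
$$

On the vector $e^{ik(j-5/2)}$, the quadratic form $\mathcal W$ equals

$$
2i\sin k\,(1-4s\cos k)=i\varepsilon'(k)\ne0.
$$

For $s<s_V$ this vector is real, so $|T|=\eta\,e^{o(\ell)}$.

For $s>s_V$, the cross term between this vector and its conjugate is $2\sinh\kappa\,(4s\cos q\cosh\kappa-1)$. It vanishes by (9). Therefore

$$
T=\tfrac12|A|^2|\varepsilon'(k)|\,[\cos\Theta+o(1)],\qquad \Theta=2\arg A+\arg\big(i\varepsilon'(k)\big).\tag{S9}
$$

Next we bound the exchange from below. If $0<q<\pi/2$, a nonzero sequence $\mathrm{Re}(A'e^{iqj})$ cannot vanish at two indices that differ by 1 or 2. If $q=0$, it never vanishes. Compactness then gives

$$
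|y_1y_4|+|y_2y_3|\ge c|A|^2.
$$

These two products are values of $\rho_{01}$. At the same sites, $(X/I)(\rho_{00}+\rho_{11})\lesssim\eta^2$. With all quantities evaluated at the present phase,

$$
\eta^2\lesssim\Big\|\rho_{01}-\frac XI(\rho_{00}+\rho_{11})\Big\|^2=K-\frac{2X^2}I+\frac{2X^2K}{I^2}.
$$

The last term is $\lesssim\eta^4$. By Lemma 2 and Sec. I.4, the averages in any dimension therefore obey

$$
K\mathcal D^2\gtrsim\eta^2.\tag{S10}
$$

Put $m_\pm=\sqrt{IK}\pm\sqrt2X\operatorname{sgn}T$, with $\operatorname{sgn}0=1$. Each is $\lesssim\eta$, and $m_+m_-=IK\mathcal D^2$. Hence $m_\pm=\eta\,e^{o(\ell)}$. Factoring (5),

$$
J(U)=\frac{2m_-}{I}\Big(m_++\frac{\sqrt2|T|}U\Big)(U_*-U).
$$

We conclude that

$$
U_*=e^{o(\ell)}\frac{|T|}\eta,\qquad \frac{J(U)}{U_*-U}\ge2K\mathcal D^2\gtrsim\eta^2.\tag{S11}
$$

### 3. Counting resonances

Let $s>s_V$ and put $\xi_n=(w(n-1),w(n))$. On $[x_0,\pi]$ this vector is nonzero, and

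$$
\xi_{n+1}=[\mathcal M(x)+o(1)]\,\xi_n,
$$

where $\mathcal M$ is the $2\times2$ companion matrix of the two decaying roots.

The eigenvalues of $\mathcal M$ are either positive or equal to $e^{-\kappa\pm iq}$. Thus $\xi_{n+1}$ is never antiparallel to $\xi_n$, and the angle between them, taken in $(-\pi,\pi)$, is continuous in $s$. At $x_0$ the vector $\xi$ is pinned near the line of the slow eigenvector. Its angle there has a bounded continuous lift in $s$.

The action of a frozen $\mathcal M$ on directions has clockwise rotation number $q$. So $m$ steps rotate any vector by $mq+O(1)$. Dividing $[x_0,\pi]$ into blocks of $m$ sites, the accumulated angle is

$$
\frac1\hbar\int_0^\pi q\,dx+O(\ell/m)+o(\ell).
$$

Here $m$ is arbitrary. Fix $A$ by matching $y_2$ and $y_3$ exactly. Then $A$ is a real-linear function of $\xi_0$, uniformly invertible and continuous in $s$. Hence $\arg A$ has a continuous lift equal to $\ell\bar q/2+o(\ell)$. With (S9), this proves (10).

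Consider the first points at which $\Theta$ reaches successive multiples of $\pi$. At these points $T$ alternates in sign and $|T|\gtrsim\eta$. Between them, $T$ has zeros $s_j$, and their number obeys (11).

By (S11), $U_*=0$ at each zero, and $U_*\gtrsim1$ at the separating points. Also $U_*\gtrsim1$ for $s<s_V$. Theorem 2 therefore follows from Theorem 1, which we prove next. ∎

## III. Many-body bounds

Shift the energy so that the phase average of $T_{\alpha\alpha}$ is zero. Then

$$
W\equiv\max_\alpha\sum_\beta|T_{\alpha\beta}|\lll1,
$$

and $h\ge\Delta_G-W$ outside the band.

### 1. Energy in terms of pair amplitudes

For $\alpha\ne\beta$, define

$$
D_\alpha=\gamma_{\alpha\downarrow}\gamma_{\alpha\uparrow},\qquad B_{\alpha\beta}=\gamma_{\alpha\downarrow}\gamma_{\beta\uparrow}+\gamma_{\beta\downarrow}\gamma_{\alpha\uparrow}.
$$

Then $B_{\alpha\beta}^\dagger B_{\alpha\beta}=2(n_\alpha n_\beta/4-\mathbf S_\alpha\cdot\mathbf S_\beta)\le2$, and

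$$
\bar D_{\mathbf r}=\sum_\alpha\rho_{\alpha\alpha}(\mathbf r)D_\alpha+\sum_{\alpha<\beta}\rho_{\alpha\beta}(\mathbf r)B_{\alpha\beta}.
$$

For an $N_B$-electron vector $\Psi$, put $z_\alpha=\|(n_\alpha-1)\Psi\|$ and

$$
\mathsf x^2=\sum_\alpha\|D_\alpha\Psi\|^2,\qquad \mathsf y^2=\sum_{\langle\alpha\beta\rangle}\|B_{\alpha\beta}\Psi\|^2,\qquad \mathsf z^2=\sum_\alpha z_\alpha^2 .
$$

Counting electrons gives $\mathsf z^2=2\mathsf x^2+\langle N_Q\rangle$. We also have $\|D_\alpha\Psi\|\le z_\alpha$.

Two further inequalities control the errors. If $e\ne e'$ are pairs of distinct wells and $\alpha\in e\setminus e'$, then

$$
|\langle B_e\Psi,B_{e'}\Psi\rangle|\le\sqrt2\,z_\alpha\big(\|B_e\Psi\|+\|B_{e'}\Psi\|\big).\tag{S12}
$$

Indeed, the projector $\Pi=(n_\alpha-1)^2$ commutes with $B_{e'}$. Also $(1-\Pi)B_e=(1-\Pi)B_e\Pi$, because $B_e$ lowers $n_\alpha$ by one. Inserting $\Pi+(1-\Pi)$ gives (S12).

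Next, along a shortest path from $\alpha$ to $\beta$,

$$
\|B_{\alpha\beta}\Psi\|\le2\sum_{e\in\text{path}}\|B_e\Psi\|+\sqrt2\sum_{\alpha'\in\text{path}}z_{\alpha'}.\tag{S13}
$$

To see this, project onto single occupancy along the path, at the cost of the last sum. In that subspace $\|B_{\alpha\beta}\Psi\|=\|(1-\mathsf P_{\alpha\beta})\Psi\|/\sqrt2$, where $\mathsf P_{\alpha\beta}$ swaps the two spins. This swap is a product of neighboring swaps that uses each bond at most twice.

The hopping between two orbitals can be written as

$$
\sum_\sigma\gamma^\dagger_{\alpha\sigma}\gamma_{\beta\sigma}+\text{h.c.}=\Big[(D_\alpha+D_\beta)^\dagger B_{\alpha\beta}+\sum_\sigma(1-n_{\alpha\bar\sigma}-n_{\beta\bar\sigma})\gamma^\dagger_{\alpha\sigma}\gamma_{\beta\sigma}\Big]+\text{h.c.}
$$

The last sum conserves $n_\alpha+n_\beta$ and vanishes when this number is 2. Its expectation is therefore $O(z_\alpha^2+z_\beta^2)$. Define

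$$
F(U)=2\sum_{\alpha<\beta}T_{\alpha\beta}\,\mathrm{Re}\langle(D_\alpha+D_\beta)\Psi,B_{\alpha\beta}\Psi\rangle+U\sum_{\mathbf r}\|\bar D_{\mathbf r}\Psi\|^2.
$$

With $H_Q$ the one-particle energy in the remote bands, we obtain

$$
\langle H-E_\Uparrow\rangle=F(0)+\langle H_Q\rangle+U\sum_{\mathbf r}\|D_{\mathbf r}\Psi\|^2+O(W\mathsf z^2).\tag{S14}
$$

**Lemma 3.** *Let $T_U=T+UX$ and $\mathcal A=\sum_{\langle\alpha\beta\rangle}(D_\alpha+D_\beta)^\dagger B_{\alpha\beta}$. There is $\epsilon=e^{-c_0\ell}$, with $c_0>0$, such that*

$$
\big|F(U)-UI\,\mathsf x^2-UK\,\mathsf y^2-2T_U\,\mathrm{Re}\langle\mathcal A\rangle\big|\le\epsilon(1+U)(\mathsf z^2+\eta^2\mathsf y^2).\tag{S15}
$$

*Proof.* Expand the square in $F$. Each coefficient is an overlap of four Wannier functions. Let $m$ be the largest total distance among the three ways of pairing their indices. By Cauchy–Schwarz and (S5), the coefficient is $\lesssim\eta^{(1-o(1))m}$.

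We have $m\le1$ only if all four indices agree, or if three agree and the fourth is a neighbor. These terms, the terms $\|B_e\Psi\|^2$ on bonds, and the nearest-neighbor hopping are the ones displayed in (S15). By Lemma 2, replacing their coefficients by averages produces an error of the stated size.

The remaining terms are of two kinds.

- A term $\|B_e\Psi\|^2$ for a pair of non-neighbors has $m\ge4$. By (S13), these terms sum to $\lesssim U\eta^4(\mathsf y^2+\mathsf z^2)$.
- Every other term, including longer-range hopping, has $m\ge2$ and carries a factor $z_\alpha$. This factor comes from $D_\alpha$ or from (S12). By (S13), these terms sum to $\lesssim(1+U)\eta^2(\mathsf z^2+\mathsf z\mathsf y)$.

The sums are uniform in $M$, since the number of terms with a given $m$ that involve a given well or bond is polynomial in $m$. Finally, $\eta^2\mathsf z\mathsf y\le\eta(\mathsf z^2+\eta^2\mathsf y^2)$. ∎

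Decrease $c_0$ so that $W\le\epsilon$ and $\eta\le\epsilon^2$.

### 2. Stability in all spin sectors

Put $\mu=\epsilon^{1/2}$ and $\Delta=\Delta_G-2\mu$, so that $H_Q\ge(\Delta+\mu)N_Q$. Equations (4) and (S14) give

$$
\langle H-E_\Uparrow\rangle\ge F(\tilde U)+\mu\langle N_Q\rangle-C\epsilon\,\mathsf z^2,\qquad \tilde U\le\Delta/2\le1.
$$

Suppose that $\tilde U\ge U_*+\epsilon^{1/4}$. Then $|T_{\tilde U}|\lesssim\eta\tilde U$ by (S11), and $\mu\lll\tilde UI$.

In (S15), reserve $2\mu\mathsf x^2$ and complete the square in each $D_\alpha\Psi$:

$$
(\tilde UI-2\mu)\,\mathsf x^2+2T_{\tilde U}\mathrm{Re}\langle\mathcal A\rangle\ge-\frac{T_{\tilde U}^2}{\tilde UI-2\mu}\sum_\alpha\Big\|\sum_{\beta\sim\alpha}B_{\alpha\beta}\Psi\Big\|^2.
$$

By (S12), the last sum equals $2\mathsf y^2+O(\mathsf z\mathsf y)$. Its prefactor is $\lesssim\eta^2$ and differs from $T_{\tilde U}^2/(\tilde UI)$ by $\lesssim\mu\eta^2$. Using $\mathsf z^2=2\mathsf x^2+\langle N_Q\rangle$, we obtain

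$$
\langle H-E_\Uparrow\rangle\ge(\mu-C\epsilon)\,\mathsf z^2+\big[-\tfrac12J(\tilde U)-e^{o(\ell)}\mu\eta^2\big]\,\mathsf y^2.
$$

By (S11), $-J(\tilde U)\gtrsim\epsilon^{1/4}\eta^2$, which dominates the error. This proves (8).

A vector with energy at most $E_\Uparrow$ must therefore have $\mathsf z=\mathsf y=0$. It has one electron in each orbital and is symmetric under every neighboring spin swap. So it belongs to the multiplet of $|{\Uparrow}\rangle$.

For $U_*\le\Delta_G/4$, solving $\tilde U\ge U_*+\epsilon^{1/4}$ for $U$ gives (7).

### 3. Instability to one spin flip

We may assume $U_*\ge2\epsilon^{1/4}$, since otherwise the lower bound is trivial. Take $U=U_*-\epsilon^{1/4}$. By (S11), $U\lesssim1$ and $\lambda\equiv T_U/(UI)\lesssim\eta$. Use the trial vector

$$
\Psi=\Psi_0-\lambda\mathcal A\Psi_0,\qquad \Psi_0=\gamma^\dagger_{0\downarrow}\gamma_{0\uparrow}|{\Uparrow}\rangle.
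$$

The vector $\mathcal A\Psi_0$ is a sum of $4d$ orthonormal states, each with one doubly occupied orbital. Thus

$$
\mathsf x^2=\mathsf z^2/2=4d\lambda^2,\qquad \mathsf y^2=2d+O(\lambda^2),\qquad \langle\mathcal A\rangle=-4d\lambda+O(\lambda^2).
$$

Since $\Psi$ lies in the band, (S14) and (S15) give

$$
\langle H-E_\Uparrow\rangle\le-d\,J(U)+e^{o(\ell)}\epsilon\eta^2.
$$

This is negative, because $J(U)\gtrsim\epsilon^{1/4}\eta^2$. Theorem 1 follows with any $c<c_0/4$. ∎

## IV. The bipartite model at infinite repulsion

Let $s=0$ and $d\ge2$, and keep the energy shift of Sec. III. By Sec. II.2, $|T|\gtrsim\eta$.

### 1. Reduction to two electrons

Put $\mathcal K=H|_{U=0}-E_\Uparrow$ and $h_2=h\otimes1+1\otimes h$. For a neighbor $\beta$ of well $0$, define

$$
\Phi_\beta=\gamma_{\beta\uparrow}\gamma_{0\uparrow}|{\Uparrow}\rangle,\qquad C_\beta(\chi)=\sum_{\mathbf r,\mathbf r'}\chi(\mathbf r,\mathbf r')\,c^\dagger_{\mathbf r\downarrow}c^\dagger_{\mathbf r'\uparrow}\Phi_\beta,\qquad f_\beta=T(w_0\otimes w_0+w_\beta\otimes w_\beta).
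$$

We have $\langle\Psi_0,\mathcal K\Psi_0\rangle=0$ and $\|\mathcal K\Phi_\beta\|\le2W$. Commuting $\mathcal K$ through the fermion operators gives

$$
\Big\|\mathcal K\Psi_0-\sum_{\beta\sim0}C_\beta(f_\beta)\Big\|\lll\eta,\qquad \|\mathcal KC_\beta(\chi)-C_\beta(h_2\chi)\|\le2W\|\chi\|.
$$

Call a real function $\chi_\beta$ *admissible* if:

- its norm is $\lesssim\eta$;
- it is supported where $|\mathbf r-\mathbf r'|\le\ell/10$ and $\mathbf r$ is within $\ell/10$ of the segment joining wells $0$ and $\beta$;
- its diagonal $\chi_\beta(\mathbf r,\mathbf r)$ equals $-\rho_{0\beta}$, up to an error of norm $\lll\eta$.

Let $\Psi=\Psi_0+\sum_{\beta\sim0}C_\beta(\chi_\beta)$ with admissible $\chi_\beta$. Treating $\chi$ as a matrix, Wick's theorem gives

$$
\langle C_\beta(\chi),C_{\beta'}(\chi')\rangle=\langle\chi w_\beta,\chi'w_{\beta'}\rangle+\delta_{\beta\beta'}\Big[\langle\chi,\chi'\rangle-\sum_{\alpha\ne0}\langle\chi w_\alpha,\chi'w_\alpha\rangle\Big].
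$$

By (S4) and the support condition, $\chi_\beta w_\alpha$ is negligible unless $\alpha\in\{0,\beta\}$. Moreover $\chi_\beta w_\beta$, $(h_2\chi_\beta)w_\beta$ and $f_\beta w_\beta$ are concentrated within $\ell/4$ of well $\beta$. The errors in these statements have total norm $\lll\eta$. Different bonds therefore decouple, and up to an error $\lll\eta^2$,

$$
\langle\Psi,\mathcal K\Psi\rangle=\sum_{\beta\sim0}E_\beta(\chi_\beta),\qquad E_\beta(\chi)=2\langle\chi,f_\beta\rangle+\langle\chi,h_2\chi\rangle.\tag{S16}
$$

The amplitude for double occupancy is

$$
D_{\mathbf r}\Psi=-\sum_{\alpha\ne0}\rho_{0\alpha}(\mathbf r)\Phi_\alpha+\sum_{\beta\sim0}\Big[-\chi_\beta(\mathbf r,\mathbf r)+\sum_{\mathbf r'}\chi_\beta(\mathbf r,\mathbf r')\,c^\dagger_{\mathbf r'\uparrow}c_{\mathbf r\uparrow}\Big]\Phi_\beta,
$$

with $\Phi_\alpha$ defined in the same way for every $\alpha\neq0$. The diagonal condition cancels the nearest-neighbor terms of the first sum, and its other terms are $\lesssim\eta^2$. On the support of $\chi_\beta$ we have $\|c_{\mathbf r\uparrow}\Phi_\beta\|\lll1$, because both nearby wells are empty.

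With one down spin, $N_D=\sum_{\mathbf r}D^\dagger_{\mathbf r}D_{\mathbf r}$ is a projector. We have just shown that $\|N_D\Psi\|\lll\eta$. The vector $N_D\Psi$ has at most three holes in the up-spin band, and on such vectors $\mathcal K$ is bounded independently of $M$. Also $\|\mathcal K\Psi\|\lesssim\eta$. Hence $(1-N_D)\Psi$ has no double occupancy and still satisfies (S16).

### 2. The two-electron trial function

It remains to find an admissible $\chi_\beta$ with $E_\beta\le-cT^2$. Take $\beta=\mathbf e_1$, the other neighbors being analogous, and work first on $\mathbb Z^d$. Write $\mathbf r=(n,\mathbf y)$, $w_0=u_0(n)g(\mathbf y)$ and $w_\beta=u_1(n)g(\mathbf y)$.

Following the Fermi–Bose mapping [12], start from

$$
\chi^0=-\Gamma(n,n')\,g(\mathbf y)g(\mathbf y'),\qquad \Gamma(n,n')=u_0(\max\{n,n'\})\,u_1(\min\{n,n'\}).
$$

This has the required diagonal. By (S4), its norm is $\lesssim\eta$, and its norm outside the admissible support is $\lll\eta$. Truncating it and placing it on the torus thus changes $E_\beta$ by $\lll\eta^2$.

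Let $\omega(n)=u_0(n-1)u_1(n)-u_0(n)u_1(n-1)$. Then

$$
\omega(n+1)-\omega(n)=u_1\,hu_0-u_0\,hu_1.
$$

Up to errors $\lll\eta$, the right side is $T(u_1^2-u_0^2)$, so $\omega(n)=T\sum_{m<n}(u_1^2-u_0^2)(m)$. To the same accuracy, $h_2\Gamma$ equals $T(u_0\otimes u_0+u_1\otimes u_1)$ off the diagonal and $2Tu_1^2+2\omega$ on it. The transverse part of $h_2$ contributes $\lesssim W\eta$. Therefore, up to an error of norm $\lll\eta$,

$$
f_\beta+h_2\chi^0=-\delta_{nn'}\,\Omega(n)\,g(\mathbf y)g(\mathbf y'),\qquad \Omega(n)=T\Big(\sum_{m<n}+\sum_{m\le n}\Big)(u_1^2-u_0^2)(m).\tag{S17}
$$

Splitting the double sum according to the order of $n$ and $n'$, and using $\|u_0\|=1$, gives

$$
T\langle\Gamma,u_0\otimes u_0+u_1\otimes u_1\rangle=\sum_nu_0u_1\,(2T+\Omega)=\sum_nu_0u_1\Omega.
$$

The last step uses $u_0\perp u_1$. The two terms of $E_\beta(\chi^0)=\langle\chi^0,f_\beta\rangle+\langle\chi^0,f_\beta+h_2\chi^0\rangle$ therefore cancel, and $E_\beta(\chi^0)\lll\eta^2$.

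For $d\ge2$ the electrons can also pass each other at different transverse positions. Let $n_*$ be a site nearest the barrier top, where $\Omega(n_*)=-2T(1+o(1))$. Add

$$
\chi^1=\frac{\Omega(n_*)}{\|h_2\|}\,\delta_{nn_*}\delta_{n'n_*}\,g(\mathbf y)g(\mathbf y')\,1_{\mathbf y\ne\mathbf y'},
$$

truncated in the same way. It vanishes at $\mathbf r=\mathbf r'$, so the sum is admissible. By (S17),

$$
E_\beta(\chi^0+\chi^1)\le-\frac{\Omega(n_*)^2}{\|h_2\|}\Big(1-\sum_{\mathbf y}g^4\Big)+e^{-c\ell}\eta^2.
$$

Each one-dimensional factor $u$ of $g$ satisfies $\|u\|_\infty^2\le2\|\nabla u\|\le C\hbar^{1/2}$, so $\sum g^4\to0$. Since $|T|\gtrsim\eta$, the right side is at most $-cT^2$.

By (S16), the vector $(1-N_D)\Psi$ has energy below $E_\Uparrow$ for every $U$. Since $E_\Uparrow$ is the lowest energy of any fully polarized state, Theorem 3 follows. ∎
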